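# Shock collisions determine the flux of a multidimensional scalar conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimension $d\ge2$, we prove that the map from initial data to entropy solutions at one time $T$ determines the flux of $u_t+\operatorname{div}F(t,x,u)=0$ up to a change of coordinates, with Hölder stability. The hypotheses are that constant data produce no shocks, that weak shocks can cross the medium, and that the equation is nowhere one-dimensional. A time-independent flux is determined even inside a region where the solutions cannot be observed.

## 1. Introduction

Consider the scalar conservation law
$$\partial_tu+\operatorname{div}\big(F(t,x,u)\big)=0,\qquad (t,x)\in[0,T]\times\mathbb R^d,\tag{1.1}$$
with a smooth flux $F$. By Kružkov's theorem [14], each bounded datum $u_0$ generates a unique entropy solution $S_tu_0$. We ask whether the solutions determine the equation. The observer chooses $u_0$, but sees only $S_Tu_0$, or only the part of the solution outside an inaccessible region. Flow through a heterogeneous porous block, monitored from outside, is a typical situation.

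Most earlier work concerns $d=1$; see the review [18, §3.3.3]. Kang and Tanuma [13] recover a convex flux $f(u)$ from the large-time motion of a shock. James and Sepúlveda [12] and Castro and Zuazua [3] identify $f$ by minimizing a cost functional.

Our starting point is the paper of Holden, Priuli and Risebro [11]. They reconstruct $f$ from Riemann solutions, and they locate a single obstruction $k(x)$ in the flux $k(x)f(u)$ inside an unobservable interval. They give examples of non-uniqueness for more general obstructions, and they leave open both stability and the multidimensional problem.

Their reconstruction of $f$ was extended to a class of $2\times2$ systems in [7]. A different problem, for balance laws in product-type domains with a passive boundary observation, is studied in [8]. We know of no earlier uniqueness theorem for a general space-dependent flux in (1.1).

Classical solutions carry too little information for this purpose (Example 3.1), so we use shocks. When shocks merge, a small excess of mass placed on one of them passes to the merged front. Observing this mass reveals which points of the incoming fronts collide.

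Given two media with the same data, collisions of two shocks near a state $\lambda$ produce a map $\Phi^\lambda$ from one medium to the other. The main difficulty is to prove that this map does not depend on $\lambda$, which is false for $d=1$. If it does depend on $\lambda$, three shocks can be made to collide in opposite orders in the two media. In one dimension the order leaves no trace. In several dimensions it produces an observable displacement along the front.

The use of wave interactions to locate interior points is due to Kurylev, Lassas and Uhlmann [16], and the information that we extract resembles their broken scattering relation [15]. Uhlmann, Yi and Zhai [19] apply that method to the Euler equations, in a regime without shocks. Those arguments use waves travelling in many directions, whereas the linearization of (1.1) is a single transport equation.

Theorem 2.2 shows that $S_T$ determines $F$ up to the unavoidable changes of coordinates, and Theorem 2.3 gives Hölder stability. Theorem 2.4 treats an unobservable region. In particular, under its hypotheses it determines the smooth function $k$ in $k(x)f(u)$ exactly, for nondegenerate polynomial $f$. Section 3 shows that neither of our two geometric hypotheses can be dropped.

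## 2. Main results

Throughout, $d\ge2$, $\Pi=[0,T]\times\mathbb R^d$, $z=(t,x)$, and $I$ is a bounded open interval. Initial data are measurable and take values in a compact subset of $I$. Fluxes belong to $C_b^\infty(\Pi\times\mathbb R;\mathbb R^d)$, that is, they are bounded together with each derivative. Polynomial dependence on $u$ is covered by a cutoff outside the range of the solutions. Objects attached to a second flux $\tilde F$ carry a tilde, and $c_0$ is a positive constant.

**(H1)** The solutions $U(z,\lambda)$ with constant initial data $\lambda\in I$ belong to $C_b^\infty(\Pi\times I)$, and $|F_{uu}(z,U)|\ge c_0$.

The first requirement is automatic if $\operatorname{div}_xF=0$, since then $U\equiv\lambda$.

Define the characteristics $X(t,y,\lambda)$ by
$$\partial_tX=F_u\big(t,X,U(t,X,\lambda)\big),\qquad X(0,y,\lambda)=y,$$
and let $Y(t,\cdot,\lambda)$ be the inverse of $X(t,\cdot,\lambda)$. The field
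$$V^\lambda(z)=\partial_\lambda\big(U,F(z,U)\big)=U_\lambda\,\big(1,F_u(z,U)\big)$$
is divergence free in $z$. Hence $U_\lambda\det D_yX=1$ along characteristics. Along each characteristic put
$$p(t,y,\lambda)=\tfrac12U_\lambda(D_yX)^{-1}F_{uu},\qquad \gamma(t,y,\lambda)=\int_0^tp(s,y,\lambda)\,ds.$$
Differentiating the equation for $X$ gives $\partial_t\big((D_yX)^{-1}X_\lambda\big)=2p$, so that
$$Y_\lambda\big(t,X(t,y,\lambda),\lambda\big)=-2\gamma(t,y,\lambda).\tag{2.1}$$

**(H2)** For each $(y,\lambda)$ there is a unit vector $\xi$ such that $\xi\cdot p(t,y,\lambda)\ge c_0$ for $0\le t\le T$.

This is genuine nonlinearity in the direction normal to a surface carried by the characteristics. It allows a weak shock to stay admissible up to time $T$. Every flux with $|F_{uu}|$ bounded below for $u$ near $\bar I$ satisfies (H1) and (H2) when $T$ is small. Examples with arbitrary $T$ are given in Section 5.

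With all terms evaluated at $(z,U(z,\lambda))$, set
$$B=F_{tuu}+(F_u\cdot\nabla_x)F_{uu}-(F_{uu}\cdot\nabla_x)F_u,\qquad N(z,\lambda)=|F_{uu}\wedge F_{uuu}|+|F_{uu}\wedge B|.$$

**(H3)** $N>0$ on a dense subset of $\Pi\times I$.

By the Frobenius theorem, $N$ vanishes on an open set exactly when the planes spanned by $(1,F_u)$ and $(0,F_{uu})$ are locally independent of $u$ and integrable there. Thus (H3) says that (1.1) nowhere splits into a family of one-dimensional equations.

As in the anisotropic Calderón problem, changes of coordinates cannot be detected; compare the geometric formulation of conservation laws in [1]. For a diffeomorphism $\Phi$ and a vector field $V$, define
$$(\Phi_\#V)\circ\Phi=\frac{D\Phi\,V}{\det D\Phi}.$$

**Definition 2.1.** Two fluxes satisfying (H1) are *equivalent* if $U=\tilde U$ at $t=T$ and there is a diffeomorphism $\Phi$ of $\Pi$, equal to the identity at $t=0$ and $t=T$, such that $\Phi_\#V^\lambda=\tilde V^\lambda$ for all $\lambda\in I$.

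In other words, the substitution $(z,U(z,\lambda))\mapsto(\Phi(z),\tilde U(\Phi(z),\lambda))$ turns one equation into the other.

**Theorem 2.2.** *Let $F$ satisfy (H1)–(H3) and let $\tilde F$ satisfy (H1). Then $S_T=\tilde S_T$ if and only if $F$ and $\tilde F$ are equivalent.*

The geometric hypotheses concern only one of the two fluxes. The proof uses only data with at most four values, which are arbitrarily small and localized perturbations of constants.

For the stability estimate, let
$$\delta=\sup_{u_0}\ \sup_{x\in\mathbb R^d}\|S_Tu_0-\tilde S_Tu_0\|_{L^1(B(x,1))}.$$

**Theorem 2.3.** *Under the hypotheses of Theorem 2.2, suppose that $N\ge c_0$, and let $I'\subset I$ be a compact interval. There is a diffeomorphism $\Phi$ of $\Pi$, equal to the identity at $t=0$, with $|D\Phi|+|D\Phi^{-1}|\le C$, such that for all $\lambda\in I'$*
$$\sup_\Pi|\Phi_\#V^\lambda-\tilde V^\lambda|+\sup_{t=T}\big(|\Phi-\mathrm{id}|+|U-\tilde U|\big)\le C\,\delta^{1/(16(d+1))}.$$
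*The constant $C$ depends only on $d,T,I,I',c_0$ and on bounds for $F,\tilde F,U,\tilde U$ and their derivatives.*

Finally, let $K\subset\mathbb R^d$ be a compact unobservable region. We need a non-trapping condition.

**(H4)** There is $t_*\in(0,T)$ such that every characteristic which is in $K$ at time $t_*$ has distance at least $c_0$ from $K$ at times $0$ and $T$.

**Theorem 2.4.** *Let $F,\tilde F$ be independent of $t$ and equal for $x\notin K$. Let $F$ satisfy (H1)–(H4) and let $\tilde F$ satisfy (H1). Suppose that $S_tu_0=\tilde S_tu_0$ outside $K$ for $0\le t\le T$, whenever $u_0$ is constant on $K$.*

*Then there are a diffeomorphism $\varphi$ of $\mathbb R^d$ and a smooth function $\tau$, with $\varphi=\mathrm{id}$ and $\tau=0$ outside $K$, such that*
$$\Phi(t,x)=\big(t+\tau(x),\varphi(x)\big),$$
*restricted to times near $t_*$, satisfies $\Phi_\#V^\lambda=\tilde V^\lambda$ for all $\lambda\in I$. Moreover:*

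*(i) Suppose that $\operatorname{div}_xF=\operatorname{div}_x\tilde F=0$ and that $F_{uu}(x,I)$ spans $\mathbb R^d$ for each $x$. Then $\tau=0$, $\varphi$ preserves volume, and $\tilde F_u(\varphi(x),u)=D\varphi(x)F_u(x,u)$ for $u\in I$.*

*(ii) Suppose that $F=k(x)f(u)$ and $\tilde F=\tilde k(x)f(u)$, where $k,\tilde k>0$, $f$ is polynomial, and $1,f_1',\dots,f_d'$ are linearly independent. Then $k=\tilde k$.*

## 3. Ill-posedness without shocks or without the geometric hypotheses

An equivalence maps characteristics to characteristics with the same initial point, so $\tilde Y(\Phi(z),\lambda)=Y(z,\lambda)$. Differentiate in $\lambda$ and use (2.1). If $\tilde t$ is the time coordinate of $\Phi(z)$, we get
$$\tilde\gamma(\tilde t,y,\lambda)=\gamma(t,y,\lambda),\qquad y=Y(z,\lambda),\quad\lambda\in I.\tag{3.1}$$

**Example 3.1 (classical solutions do not suffice).** Let $f''\neq0$ on $\bar I$, and let $g''=\omega f''$ with a scalar function $\omega$ that is not constant on $I$. Take $a\in C_c^\infty(0,T)$, $a\not\equiv0$, with $|a'\omega|\le\frac12$. Put
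$$F=f(u),\qquad\tilde F=f(u)+a'(t)g(u).$$
Both fluxes satisfy (H1) and (H2). They are not equivalent, because (3.1) would give $t=\tilde t+a(\tilde t)\omega(\lambda)$ for all $\lambda$.

For smooth data, the characteristics of $\tilde F$ are $y+tf'(u_0)+a(t)g'(u_0)$. Their Jacobian is
$$1+\big(t+a(t)\omega(u_0)\big)f''(u_0)\cdot\nabla u_0,$$
and $t+a(t)\omega$ increases from $0$ to $T$. Hence the same data remain smooth up to time $T$ for both fluxes, and $S_T=\tilde S_T$ on all of them. For $f=(u^2/2,u^3/3)$, Theorem 2.2 shows that $S_T\ne\tilde S_T$ nevertheless.

**Example 3.2 ((H3) cannot be dropped).** In Example 3.1 take $f=(u^2/2,0,\dots,0)$ and $g=(g_1,0,\dots,0)$. Both equations are convex conservation laws on the lines parallel to the first axis. In the Lax–Oleinik formula, the least action between times $0$ and $T$ is the Legendre transform of the time integral of the flux. This integral is $Tu^2/2$ in both cases. Thus $S_T=\tilde S_T$ for all data.

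**Example 3.3 ((H2) cannot be dropped).** Let $d=2$, $T>t_1=2\pi$, and
$$F=\gamma'(t)u^2,\qquad\gamma(t)=e^{-t}(\cos t,\sin t)-(1,0).$$
Then (H1) and (H3) hold. The arc $\gamma([t_1,T])$ lies in the interior of the convex hull $H$ of $\gamma([0,t_1])$.

If $u$ is an entropy solution and $\kappa>0$, then $u\big(t,x-2\kappa(\gamma(t)-\gamma(s))\big)+\kappa$ is another one. It exceeds $u$ at time $s$, hence at all later times. Letting $\kappa\to0$ and taking convex combinations gives
$$1+2\big(b-\gamma(t_1)\big)\cdot\nabla u(t_1)\ge0\qquad\text{for all }b\in H.$$
It follows that $u(t_1)$ is Lipschitz, and that
$$x\mapsto x+2\big(\gamma(t)-\gamma(t_1)\big)u(t_1,x)$$
is bi-Lipschitz for $t_1\le t\le T$. After time $t_1$, every solution is therefore given by characteristics.

Consequently $S_T$ is unchanged by small deformations of $\gamma$ supported in $(t_1,T)$. By (3.1), a deformation that changes the image of $\gamma$ gives an inequivalent flux. Comparison with a symmetry goes back to [2], and this smoothing mechanism is known in one dimension [10].

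## 4. Technical proofs

Fix a compact interval $I'\subset I$. Constants, and the smallness required of $\varepsilon>0$, depend only on the quantities listed in Theorem 2.3. By a partition of unity, and after decreasing $c_0$, we may take the vector in (H2) to be a $C_b^\infty$ function $\xi(y,\lambda)$.

Call $(y_0,\lambda_0)\in\mathbb R^d\times I'$ *$\varepsilon$-matched* if
$$\big\|(S_Tu_0-S_T\lambda)-(\tilde S_Tu_0-\tilde S_T\lambda)\big\|_{L^1}\le\varepsilon^{4d+4}\tag{4.1}$$
whenever $u_0$ has at most four values, all within $\sqrt\varepsilon$ of $\lambda_0$, and equals a constant $\lambda$ outside $B(y_0,\sqrt\varepsilon)$.

The theorems follow from three lemmas. In each of them, $F$ satisfies (H1) and (H2), $\tilde F$ satisfies (H1), and $(y_0,\lambda_0)$ is $\varepsilon$-matched with $\varepsilon$ small.

**Lemma 4.1.** *For $|y-y_0|+|\lambda-\lambda_0|\le\varepsilon^{3/4}$,*
$$\tilde X(T,y,\lambda)=X(T,y,\lambda)+O(\varepsilon^4),\qquad\tilde\gamma(T,y,\lambda)=\gamma(T,y,\lambda)+O(\varepsilon^2).$$

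**Lemma 4.2.** *There is a constant $c_1>0$ such that $\xi(y_0,\lambda_0)\cdot\tilde p(t,y_0,\lambda_0)\ge c_1$ on $[0,T]$.*

For $(y,\lambda)$ in a neighbourhood of fixed size of $(y_0,\lambda_0)$, we can therefore define $\theta=\theta(t,y,\lambda)$ and $\Phi^\lambda$ by
$$\frac{\xi\cdot\tilde\gamma(\theta,y,\lambda)}{\xi\cdot\tilde\gamma(T,y,\lambda)}=\frac{\xi\cdot\gamma(t,y,\lambda)}{\xi\cdot\gamma(T,y,\lambda)},\qquad\Phi^\lambda\big(t,X(t,y,\lambda)\big)=\big(\theta,\tilde X(\theta,y,\lambda)\big),$$
where $\xi=\xi(y,\lambda)$. These maps have bounded derivatives, and $t\mapsto\theta$ is a diffeomorphism of $[0,T]$ with derivative bounded below.

In the sense of $\#$, the map $(t,y)\mapsto(t,X)$ sends the field $(1,0)$ to $V^\lambda$, and $(t,y)\mapsto(\theta,y)$ sends $(1,0)$ to itself. Hence
$$\Phi^\lambda_\#V^\lambda=\tilde V^\lambda,\qquad\tilde Y\big(\Phi^\lambda(z),\lambda\big)=Y(z,\lambda).\tag{4.2}$$

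**Lemma 4.3.** *For $0\le t\le T$ and $z=(t,X(t,y_0,\lambda_0))$,*
$$|\tilde\gamma(\theta,y_0,\lambda_0)-\gamma(t,y_0,\lambda_0)|\le C\varepsilon,\qquad N(z,\lambda_0)\,\big|\partial_\lambda\Phi^\lambda(z)|_{\lambda=\lambda_0}\big|^2\le C\varepsilon.$$

### Proof of Theorem 2.2

If $S_T=\tilde S_T$, every $(y_0,\lambda_0)$ is $\varepsilon$-matched for all small $\varepsilon$. By Lemmas 4.1 and 4.2, each $\Phi^\lambda$ is a diffeomorphism of $\Pi$ that fixes $\partial\Pi$ pointwise. Lemma 4.3, (H3) and continuity give $\partial_\lambda\Phi^\lambda=0$. By (4.2), the fluxes are equivalent.

Conversely, let $\Phi$ be an equivalence. By $L^1$ continuity it suffices to consider $u_0\in BV_{\rm loc}$. Write the solution as $u=U(z,w(z))$, and define $\tilde u(\Phi(z))=\tilde U(\Phi(z),w(z))$.

For fixed $\lambda'$, equation (1.1) says that $\int_{\lambda'}^{w(z)}V^\lambda(z)\,d\lambda$ is divergence free. By Theorem A.2, a jump from $w_-$ to $w_+<w_-$, with space-time normal $\nu$ pointing towards $w_+$, is admissible exactly when
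$$\nu\cdot\int_\kappa^{w_-}V^\lambda\,d\lambda\ge0\qquad(w_+<\kappa<w_-).$$
Both conditions are preserved by $\Phi_\#$. Thus $\tilde u$ is an entropy solution for $\tilde F$. It has the same traces as $u$ at $t=0$ and $t=T$. $\diamondsuit$

### Proof of Theorem 2.3

We may assume that $\delta$ is small, since otherwise $\Phi=\mathrm{id}$ works. If $\delta=0$, use the map just constructed.

By Lemma A.4, each bracket in (4.1) is supported in a unit ball. So every point of $\mathbb R^d\times I'$ is $\varepsilon$-matched with $\varepsilon^{4d+4}=4\delta$. Fix $\lambda_1\in I'$ and put $\Phi=\Phi^{\lambda_1}$.

Lemma 4.3 gives $|\Phi^\lambda-\Phi|\le C\varepsilon^{1/2}$. Second derivatives are bounded, so interpolation gives $|D\Phi^\lambda-D\Phi|\le C\varepsilon^{1/4}$. By (4.2),
$$|\Phi_\#V^\lambda-\tilde V^\lambda|\le C\varepsilon^{1/4}.$$
At $t=T$, Lemma 4.1 gives $|\Phi-\mathrm{id}|\le C\varepsilon^4$. There $U-\tilde U$ is Lipschitz, with $L^1$ norm at most $\delta$ on unit balls, so it is $O(\delta^{1/(d+1)})$. $\diamondsuit$

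### Proof of Theorem 2.4

Choose a product neighbourhood $\mathcal O$ of $\{t_*\}\times K$ such that all characteristics of $F$ through $\mathcal O$ start and end outside $K$. Let $(y_0,\lambda_0)$ label one of them, and suppose that $X(t,y_0,\lambda_0)\notin K$.

Add a small positive perturbation to $\lambda_0$ near $y_0$. By Lemma A.4, its effect at time $t$ is supported near $X(t,y_0,\lambda_0)$ for $F$, and near $\tilde X(t,y_0,\lambda_0)$ for $\tilde F$. The effects have positive mass and agree outside $K$. Shrinking the perturbation shows that these two points coincide.

In particular, $Y=\tilde Y$ at the points of $\mathcal O$ with $x\notin K$. Taking $t=T$, we also see that for small $\varepsilon$ both brackets in (4.1) are supported outside $K$, where they agree. Thus $(y_0,\lambda_0)$ is $\varepsilon$-matched for all small $\varepsilon$. As before, $\Phi=\Phi^\lambda$ is independent of $\lambda$ on $\mathcal O$.

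For $z\in\mathcal O$ we have the characterization
$$\tilde Y(\tilde z,\cdot)=Y(z,\cdot)\ \text{ on an interval}\quad\Longrightarrow\quad\tilde z=\Phi(z).\tag{4.3}$$
Indeed, (2.1) and Lemma 4.3 give $\tilde\gamma(\tilde t)=\gamma(t)=\tilde\gamma(\theta)$, and $\tilde\gamma$ is injective by Lemma 4.2. Hence $\Phi(z)=z$ when $x\notin K$.

Let $\Psi_s$ be the flow of the autonomous system $\dot x=F_u$, $\dot u=-\operatorname{div}_xF$. Write $\Phi(t,x)=(\tilde t,\tilde x)$, and take a short arc $\Gamma$ of the curve $\lambda\mapsto(Y(t,x,\lambda),\lambda)$. Then $\Psi_t\Gamma$ lies over $x$, and $\tilde\Psi_{\tilde t}\Gamma$ lies over $\tilde x$.

The fluxes agree near $\Gamma$. So for small $s$ we have $\Psi_{-s}\Gamma=\tilde\Psi_{-s}\Gamma$, and this arc is again a graph over a subinterval of $I$. By (4.3), $\Phi(t+s,x)=(\tilde t+s,\tilde x)$. Thus $\Phi$ has the stated form. Extended by the identity, $\varphi$ is a proper local diffeomorphism of $\mathbb R^d$, hence a diffeomorphism.

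For fixed $x$, define $\psi$ by $\psi(U(t_*,x,\lambda))=\tilde U(\Phi(t_*,x),\lambda)$, and put $J=\det D\varphi$. The identity $\Phi_\#V^\lambda=\tilde V^\lambda$ reads
$$J\psi'(u)=1+\nabla\tau\cdot F_u(x,u),\qquad J\psi'(u)\,\tilde F_u\big(\varphi(x),\psi(u)\big)=D\varphi\,F_u(x,u).\tag{4.4}$$

In case (i), $\psi(u)=u$. The first equation gives $\nabla\tau\cdot F_{uu}=0$, so $\tau=0$ and $J=1$. The second equation is then the assertion.

In case (ii), the first equation shows that $\psi$ is a polynomial. Integrating the second and comparing degrees gives $\psi(u)=\alpha u+\beta$, with $\alpha>0$. Linear independence then gives $\nabla\tau=0$ and $J\alpha=1$. Therefore
$$\tilde k(\varphi(x))\,f'(\alpha u+\beta)=k(x)\,D\varphi(x)f'(u).\tag{4.5}$$
So $\psi$ belongs to the group $\mathcal G$ of increasing affine maps that preserve $W=\operatorname{span}(f_1',\dots,f_d')$ under composition.

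The group $\mathcal G$ contains no nontrivial translation, since repeated differences would put a nonzero constant in $W$. As commutators are translations, $\mathcal G$ is abelian. If it is nontrivial, its elements have a common fixed point $\bar u$, and $W$ is spanned by powers of $u-\bar u$. In either case, $\mathcal G$ acts diagonally in some basis of $W$.

By (4.5), after one linear change of coordinates $D\varphi(x)$ is diagonal for every $x$. Then $\varphi_j$ depends only on $x_j$. Since $d\ge2$ and $\varphi=\mathrm{id}$ outside $K$, we get $\varphi=\mathrm{id}$. Hence $\alpha=1$, $\beta=0$ and $\tilde k=k$. $\diamondsuit$

### Proof of Lemma 4.1

Let $|y-y_0|+|\lambda-\lambda_0|\le\sqrt\varepsilon/2$. Take $u_0=\lambda+\varepsilon^4\mathbf 1_Q$, where $Q$ is the cube of side $\varepsilon^4$ centred at $y$. Both brackets in (4.1) are nonnegative and have mass $\varepsilon^{4d+4}$, so their supports meet. By Lemma A.4, the supports lie within $C\varepsilon^4$ of $X(T,y,\lambda)$ and $\tilde X(T,y,\lambda)$, respectively. This proves the first estimate on this larger set.

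It follows that $Y-\tilde Y=O(\varepsilon^4)$ at the corresponding points of $t=T$. A difference quotient in $\lambda$ with step $\varepsilon^2$ gives $Y_\lambda-\tilde Y_\lambda=O(\varepsilon^2)$ on the smaller set. Now use (2.1). $\diamondsuit$

### Variables near a characteristic

We use the scaling of weakly nonlinear geometric optics [6]:
$$x=X(t,y_0+\varepsilon\eta,\lambda_0),\qquad u=U(z,\lambda_0+\varepsilon w).$$
Each flux has its own variables $(\eta,w)$, and the two sets agree at $t=0$. We drop $(y_0,\lambda_0)$ from $p$, $\gamma$ and $\xi$.

Let $F[u,u']=\int_0^1F_u(z,u+s(u'-u))\,ds$ be the Rankine–Hugoniot velocity. In the new variables it becomes
$$G(t,\eta;v,w)=\varepsilon^{-1}(D_yX)^{-1}\Big(F\big[U(z,\lambda_0+\varepsilon v),U(z,\lambda_0+\varepsilon w)\big]-F_u\big(z,U(z,\lambda_0)\big)\Big).$$
For $|v|,|w|\le2$ and bounded $\eta$, Taylor's formula gives
$$G=(v+w)p(t)+O(\varepsilon),\qquad\nabla_\eta G=O(\varepsilon),\qquad\partial_wG=p(t)+O(\varepsilon),\tag{4.6}$$
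and
$$G(t,\eta;0,w)=wp(t)+\varepsilon w^2q(t)+O(\varepsilon|\eta|+\varepsilon^2),\tag{4.7}$$
where $q=(D_yX)^{-1}\big(\frac14U_{\lambda\lambda}F_{uu}+\frac16U_\lambda^2F_{uuu}\big)$.

Along a characteristic, $\dot U=-\operatorname{div}_xF$. Differentiating $p$ therefore gives
$$p'\equiv\tfrac12U_\lambda(D_yX)^{-1}\big(B-(\operatorname{div}_xF)F_{uuu}\big)\pmod{\mathbb Rp}.$$
Hence
$$N\le C\big(|p\wedge p'|+|p\wedge q|\big).\tag{4.8}$$

### Proof of Lemma 4.2

Suppose that the lemma fails. Then there are fluxes with common bounds, and $\varepsilon_n$-matched points with $\varepsilon_n\to0$, for which $\min_t\xi_n\cdot\tilde p_n\le1/n$. Pass to a subsequence along which $\xi_n$, $p_n$, $\tilde p_n$ converge, the last two with all derivatives. The limits satisfy
$$\xi\cdot p>0,\qquad\tilde p\ne0\ \text{ on }[0,T],\qquad\min_t\xi\cdot\tilde p\le0.$$

**Step 1 (The limit equations).** We claim that the equations
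$$\partial_tw+\operatorname{div}\big(p(t)w^2\big)=0,\qquad\partial_t\tilde w+\operatorname{div}\big(\tilde p(t)\tilde w^2\big)=0\tag{4.9}$$
give the same solution at time $T$ whenever the datum $w_0$ is an indicator function. By finite propagation speed, we may assume that $w_0$ has bounded support.

Let $w_n\in[0,1]$ be the rescaled solution of (1.1) with datum $w_0$. Compare it with the solution $w\equiv\kappa\in[0,1]$ by (A.1). This gives
$$\partial_t\big(m_n|w_n-\kappa|\big)+\operatorname{div}_\eta\big(m_n|w_n-\kappa|\,G(t,\eta;w_n,\kappa)\big)\le0,$$
with initial value $|w_0-\kappa|$. Here $m_n=1+O(\varepsilon_n)$, because $U_\lambda\det D_yX=1$. Equality holds for $\kappa=0,1$.

By (4.6) and Theorem A.3, $w_n\to w$ in $L^1_{\rm loc}$. The equality for $\kappa=0$ then gives $w_n(T)\rightharpoonup w(T)$. Thus, for every test function $\chi$,
$$\varepsilon^{-d-1}\int(S_Tu_0-S_T\lambda_0)\,\chi\Big(\frac{Y(T,x,\lambda_0)-y_0}\varepsilon\Big)dx\longrightarrow\int w(T)\chi\,d\eta$$
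along the sequence. The same holds for $\tilde F$. By (4.1) and Lemma 4.1, the two limits agree.

**Step 2 (Plane fronts).** For $\zeta\neq0$, put $h_\zeta(t)=\zeta\cdot\int_0^t\tilde p$ and $M_\zeta(t)=\max_{[0,t]}h_\zeta$. The solution $\tilde w_\zeta$ with datum $\mathbf 1_{\{\zeta\cdot\eta<0\}}$ is given by
$$\{\tilde w_\zeta(t)>\kappa\}=\{\zeta\cdot\eta<M_\zeta+2\kappa(h_\zeta-M_\zeta)\},\qquad0<\kappa<1.\tag{4.10}$$
Indeed, $M_\zeta'=0$ where $h_\zeta<M_\zeta$. So the production of a convex entropy $E$ by this function is
$$M_\zeta'\,\delta(\zeta\cdot\eta-M_\zeta)\int_0^1E'(\kappa)(1-2\kappa)\,d\kappa\le0,$$
with equality for affine $E$. The same formula holds with $p$ in place of $\tilde p$.

Let $\Xi$ be the open cone of vectors $\zeta$ with $\zeta\cdot p>0$ on $[0,T]$. It contains $\xi$, and $\tilde p\neq0$. Therefore
$$\zeta\cdot\tilde p(t)\ge0\ \text{ for all }\zeta\in\Xi\quad\Longrightarrow\quad\xi\cdot\tilde p(t)>0.\tag{4.11}$$
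Step 1 and (4.10) give $M_{-\zeta}(T)=0$ for $\zeta\in\Xi$. Hence $\zeta\cdot\tilde p(0)\ge0$, and so $\xi\cdot\tilde p(0)>0$. Let $t_1>0$ be the first zero of $\xi\cdot\tilde p$.

**Step 3 (Wedges).** Take $\zeta\in\Xi$ not parallel to $\xi$. For the first equation in (4.9), the indicator of the wedge $\{\xi\cdot\eta<0,\ \zeta\cdot\eta<0\}$ is simply translated with velocity $p$, since both faces are admissible shocks. By Step 1, the function $v=\min(\tilde w_\xi,\tilde w_\zeta)$ agrees at $t=0$ and $t=T$ with the solution of the second equation that starts from the wedge.

These two functions depend only on $t$ and $(\xi\cdot\eta,\zeta\cdot\eta)$. By finite propagation speed, they agree outside a compact subset of this plane. By (A.1), $\partial_tv+\operatorname{div}(\tilde pv^2)$ is a nonnegative measure. Comparing masses shows that it vanishes, so $v$ is a weak solution.

Suppose that $h_\zeta<M_\zeta$ somewhere in $(0,t_1)$. By (4.10), $v$ then jumps from values in $(0,1)$ to $0$ across an open piece of the surface $\xi\cdot\eta=h_\xi(t)$. The Rankine–Hugoniot condition requires $h_\xi'v=h_\xi'v^2$, which is false.

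Thus $h_\zeta$ is nondecreasing on $[0,t_1]$ for every $\zeta\in\Xi$. By (4.11), $\xi\cdot\tilde p(t_1)>0$, a contradiction. $\diamondsuit$

### Proof of Lemma 4.3

Write $\eta=(r,\eta')$, with $r=\xi\cdot\eta$ and $\eta'\in\xi^\perp$, and put $h=\xi\cdot\gamma$. Fix $t_0$ and let $h_0=h(t_0)$. The quantities to be estimated are Lipschitz in $t$. We may therefore assume that $C_1\varepsilon\le t_0\le T-C_1\varepsilon$, with $C_1$ large.

By Lemmas 4.1 and 4.2, $\tilde h'\ge c_1$ and $\tilde h(T)=h(T)+O(\varepsilon^2)$. So Steps 1 and 2 below apply to both fluxes, with the same $h_0$.

All speeds in the variable $\eta$, including the one in Lemma A.4, are bounded by a constant $L_0$. Fix $R=20(L_0T+1)$. For integers $2\ge i>j\ge-1$, define $G_{ij}$ by cutting off $G(t,\eta;i,j)-(i+j)p(t)$ outside $|\eta|\le R$ and adding back $(i+j)p(t)$. Then
$$G_{ij}=(i+j)p+O(\varepsilon),\qquad\nabla_\eta G_{ij}=O(\varepsilon)$$
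on all of $\mathbb R^d$. Call the integral curves of $G_{ij}$ the *$(i,j)$-curves*.

A *configuration* consists of two or three consecutive graphs from the list $r=g^0_{21}(\eta')$, $r=g^0_{10}(\eta')$, $r=g^0_{0,-1}(\eta')$, where
$$|g^0_{ij}+(i+j)h_0|\le M\varepsilon,\qquad\operatorname{Lip}g^0_{ij}\le M\varepsilon.\tag{4.12}$$
The constant $M$ is fixed in Step 4, and $C_1$ is chosen after $M$. Each graph $g^0_{ij}$ separates the state $w=i$ below it from the state $w=j$ above it. The associated initial datum has these values for $|\eta|<R$, and $w=0$ elsewhere.

**Step 1 (Merging fronts).** The flow of $G_{ij}$ from time $t'$ to time $t$ is translation by $(i+j)(\gamma(t)-\gamma(t'))$, up to an error $O(\varepsilon)$ in $C^1$ with respect to $(t,t',\eta)$.

Consider a set $\{t=t_1(\eta'),\ r=r_1(\eta')\}$, where $t_1,r_1$ are $O(\varepsilon)$-Lipschitz. At any given time, the transversal position of the $(i,j)$-curves through this set is $\eta'$ plus an $O(\varepsilon)$-Lipschitz function. These curves therefore fill a Lipschitz graph $r=g(t,\eta')$, $0\le t\le T$, with
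$$\nabla_{\eta'}g=O(\varepsilon),\qquad\partial_tg=(1,-\nabla_{\eta'}g)\cdot G_{ij}=(i+j)h'+O(\varepsilon)\quad\text{a.e.}\tag{4.13}$$
We say that the set *generates* this graph.

The initial graphs generate graphs $g_{ij}=(i+j)(h-h_0)+O(\varepsilon)$. For any two graphs $g_{ij},g_{jk}$ of this form satisfying (4.13), the gap $g_{jk}-g_{ij}$ decreases at a rate bounded below. It vanishes at exactly one time in $(0,T)$. This time is an $O(\varepsilon)$-Lipschitz function of $\eta'$, and $h=h_0+O(\varepsilon)$ there. The intersection generates a graph $g_{ik}$ of the same form. For two fronts, this completes the construction.

For three fronts, let $a(\eta')$ be the meeting time of $g_{21},g_{10}$, and let $b(\eta')$ be that of $g_{10},g_{0,-1}$. The intersections generate $g_{20}$ and $g_{1,-1}$. Let $a_1$ be the meeting time of $g_{20},g_{0,-1}$, and $b_1$ that of $g_{21},g_{1,-1}$. Since $g_{20}=g_{10}$ at time $a$, and $g_{1,-1}=g_{10}$ at time $b$,
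$$\operatorname{sgn}(a_1-a)=\operatorname{sgn}(b-a)=-\operatorname{sgn}(b_1-b).\tag{4.14}$$
The *last collision* takes place at time $a_1$ where $a\le b$, and at time $b_1$ where $b\le a$. The two definitions agree where $a=b$. So the time and position of the last collision are $O(\varepsilon)$-Lipschitz, and they generate the final front $g_{2,-1}$.

For each $\eta'$, retain each front from its creation to its next collision. This defines a piecewise constant function $w$. The boundary of each superlevel set of $w$ is a continuous selection of the graphs $g_{ij}$, so it is Lipschitz and there are no other jumps.

In $|\eta|<R$, the Rankine–Hugoniot condition is (4.13). With $n=(1,-\nabla_{\eta'}g_{ij})$, the entropy condition is
$$n\cdot G(t,\eta;i,\kappa)\ge n\cdot G(t,\eta;i,j)\qquad(j<\kappa<i).$$
It holds because $n\cdot\partial_wG=h'+O(\varepsilon)>0$. By Theorem A.2 and Lemma A.4, $w$ is the entropy solution in the cone $|\eta|<R-L_0t$.

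**Step 2 (Trees).** A *tree* of a configuration starts with one curve of the appropriate type from each initial graph. The starting points are its *leaves*. An $(i,j)$-curve and a $(j,k)$-curve end at a common *vertex*, from which an $(i,k)$-curve continues forward in time. This is repeated until one curve remains. Its position at time $T$ is the *root*.

By (4.14), the last vertex of any tree is a point of the last collision. Conversely, tracing backwards from such a point gives exactly one tree. Here we use (4.14) and the fact that $t-a(\eta')$ and $t-b(\eta')$ increase along all the curves, at rate $1+O(\varepsilon)$.

Parametrize the trees by the coordinate $\eta'$ of their last vertex. The vertex times are $O(\varepsilon)$-Lipschitz. So the transversal coordinate of each leaf, and of the root, is $\eta'$ plus an $O(\varepsilon)$-Lipschitz function. For three fronts, this holds on each of the closed sets $\{a\le b\}$ and $\{b\le a\}$, and the formulas agree on their intersection.

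Hence any one leaf determines the tree. The map from that leaf to the root is a uniformly bi-Lipschitz bijection from its initial graph onto the final front at time $T$.

**Step 3 (The data determine the leaves).** We claim:

$(*)$ *If an $F$-tree and an $\tilde F$-tree of the same configuration share a leaf in $|\eta|\le L_0T$, then their corresponding leaves differ by $O(\varepsilon^3)$.*

Let $\ell$ be a point of an initial graph with $|\ell|\le3L_0T$. Let $D(\ell)$ and $\tilde D(\ell)$ be the roots of the two trees with leaf $\ell$, expressed in the original variable $x$.

Add the bump $\varepsilon(\varepsilon^3-|\eta'-\ell'|)_+$ to this graph. Then (4.12) holds with $M+1$. The datum increases, and the added mass in the original variables is $c_d\varepsilon^{4d+2}$, with $c_d>0$. For each flux, the solution at time $T$ increases by a nonnegative function of the same mass. By Lemma A.4 and the choice of $R$, this function is supported where Step 1 describes the solutions.

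Every tree whose leaf is outside the bump is also a tree of the new configuration. By Step 2, the final front therefore changes only within $C\varepsilon^3$ of the root belonging to $\ell$. In the variable $x$, the two increments are supported within $C\varepsilon^4$ of $D(\ell)$ and $\tilde D(\ell)$.

By (4.1), the increments differ by at most $2\varepsilon^{4d+4}$ in $L^1$. Their supports must meet, so
$$|D(\ell)-\tilde D(\ell)|\le C\varepsilon^4.$$
Now let $\ell$ be the shared leaf in $(*)$, and let $\ell_1,\tilde\ell_1$ be corresponding leaves. Then
$$D(\tilde\ell_1)=\tilde D(\tilde\ell_1)+O(\varepsilon^4)=\tilde D(\ell)+O(\varepsilon^4)=D(\ell_1)+O(\varepsilon^4).$$
The bi-Lipschitz property proves $(*)$.

**Step 4 (Two shocks).** Let $0<s\le\varepsilon$. For the flux $F$, let the plane $\{t=t_0,\ r=0\}$ generate $g_{10}$ and $g_{0,-1}$. Let the section of $g_{10}$ at time $t_0-s$ generate $g_{21}$. Their traces at $t=0$ satisfy (4.12) with a fixed $M$. We use these initial graphs for both fluxes.

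Let $\ell$ be the initial point of the $(1,0)$-curve through $(t,\eta)=(t_0,0)$. Denote by $z_0$ and $z_s$ the points of this curve at times $t_0$ and $t_0-s$, in the original variables.

Consider either of the two configurations with two fronts. The $F$-tree with leaf $\ell$ has a vertex $z$ and a middle state $\lambda$, where
$$(z,\lambda)=(z_0,\lambda_0)\quad\text{or}\quad(z,\lambda)=(z_s,\lambda_0+\varepsilon).$$
Let $\tilde z=(\tilde t,\tilde x)$ be the vertex of the $\tilde F$-tree with leaf $\ell$.

Write $\mathcal Y(z;\lambda,\lambda')$ for the initial point of the integral curve of $F[U(\cdot,\lambda),U(\cdot,\lambda')]$ through $z$. This function has bounded derivatives, is symmetric in $\lambda,\lambda'$, and equals $Y$ on the diagonal. Thus
$$\mathcal Y(z;\lambda,\lambda+\varepsilon)+\mathcal Y(z;\lambda,\lambda-\varepsilon)=2Y(z,\lambda)+O(\varepsilon^2),$$
$$\mathcal Y(z;\lambda,\lambda+\varepsilon)-\mathcal Y(z;\lambda,\lambda-\varepsilon)=\varepsilon Y_\lambda(z,\lambda)+O(\varepsilon^3).$$
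The points on the left are the leaves in the variable $x$. By $(*)$, they agree up to $O(\varepsilon^4)$ with their counterparts for $\tilde F$ and $\tilde z$. So $\tilde Y(\tilde z,\lambda)$ and $\tilde Y_\lambda(\tilde z,\lambda)$ differ from $Y(z,\lambda)$ and $Y_\lambda(z,\lambda)$ by $O(\varepsilon^2)$.

Put $y=Y(z,\lambda)$, and let $\Theta(z,\lambda)$ be the time coordinate of $\Phi^\lambda(z)$. By (2.1), Lemma 4.1 and the definition of $\theta$,
$$\tilde\gamma(\tilde t,y,\lambda)=\gamma(t,y,\lambda)+O(\varepsilon^2),\qquad\tilde t=\Theta(z,\lambda)+O(\varepsilon^2).\tag{4.15}$$
The case $(z_0,\lambda_0)$ proves the first estimate of the lemma.

Differentiating the second identity in (4.2) now gives
$$D_z\tilde Y\,\partial_\lambda\Phi^\lambda=2\big(\tilde\gamma(\theta)-\gamma(t_0)\big)=O(\varepsilon)$$
at $(z_0,\lambda_0)$. Since $(t,\tilde Y)$ are coordinates with uniform bounds,
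$$|\partial_\lambda\Phi^\lambda(z_0)|\le C(|\mu|+\varepsilon),\qquad\mu:=\Theta_\lambda(z_0,\lambda_0).$$
It remains to prove that $\mu^2N\le C\varepsilon$.

**Step 5 (Three shocks).** The substitution $u\mapsto-u$, together with $\xi\mapsto-\xi$, preserves the hypotheses and reverses the sign of $\mu$. So assume $\mu\ge0$.

By (4.15), the $(1,0)$-curve of $\tilde F$ from $\ell$ meets $\tilde g_{21}$ and $\tilde g_{0,-1}$ at times whose difference is
$$\Theta(z_s,\lambda_0+\varepsilon)-\Theta(z_0,\lambda_0)+O(\varepsilon^2)\ge\varepsilon\mu-C_2(s+\varepsilon^2).$$
Enlarge $C_2$ so that $\beta_0:=\mu/(2C_2)\le1$. If $\beta_0\le\varepsilon$, there is nothing to prove. Otherwise take $s=\beta\varepsilon$ with $0<\beta\le\beta_0$. The difference above is then positive.

Now use all three fronts. For $\tilde F$, the curve from $\ell$ meets $\tilde g_{0,-1}$ first. Continue from that vertex along a $(1,-1)$-curve until it meets $\tilde g_{21}$. This gives the three-front tree with leaf $\ell$. Its leaf on $g^0_{0,-1}$ is therefore the same as in the two-front configuration.

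For $F$, the order is the opposite. The curve from $\ell$ meets $g_{21}$ at time $t_0-s$. It continues as a $(2,0)$-curve and meets $g_{0,-1}$ at a time $t_0-s'$, where $s'=O(\varepsilon)$ by Step 1.

Apply $(*)$ to the three-front configuration and to the two-front configuration $g^0_{10},g^0_{0,-1}$. It follows that the leaves on $g^0_{0,-1}$ of the two $F$-trees differ by $O(\varepsilon^3)$. Hence the last vertex of the three-front tree lies within $O(\varepsilon^3)$ of the position, at time $t_0-s'$, of the $(0,-1)$-curve through $(t_0,0)$.

We have found a triangle, with sides of types $(1,0)$, $(2,0)$ and $(0,-1)$, which closes up to $O(\varepsilon^3)$. On it, $|t-t_0|+|\eta|=O(\varepsilon)$. By (4.7), the velocities along its sides are
$$wp+w(t-t_0)p'+\varepsilon w^2q+O(\varepsilon^2),\qquad w=1,\,2,\,-1,$$
with $p,p',q$ evaluated at $t_0$. Integrating around the triangle gives
$$(s-3s')\,p-\tfrac12(s^2-3s'^2)\,p'+3\varepsilon(s-s')\,q=O(\varepsilon^3).\tag{4.16}$$
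In particular, $s'=s/3+O(\varepsilon^2)$. Take the exterior product with $p$ and divide by $\varepsilon^2$:
$$-\tfrac13\beta^2\,p\wedge p'+2\beta\,p\wedge q=O(\varepsilon).$$
The choices $\beta=\beta_0$ and $\beta=\beta_0/2$ together yield
$$\beta_0^2|p\wedge p'|+\beta_0|p\wedge q|\le C\varepsilon.$$
By (4.8), $\mu^2N\le C\varepsilon$. $\diamondsuit$

## 5. Explicit examples

**Example 5.1 (large heterogeneities).** Suppose that $\operatorname{div}_xF=0$ and that $F_1=f_1(u)$, with $f_1''>0$ on $\bar I$. The other components may be arbitrarily large. Then $X_1=y_1+tf_1'(\lambda)$ and $p_1=f_1''(\lambda)/2$, so (H1) and (H2) hold for every $T$. Condition (H3) holds if $\partial_u(\partial_u^2F_2/f_1'')\neq0$ on a dense set. If also $f_1'>0$ on $\bar I$, then (H4) holds for large $T$.

**Example 5.2 (a hidden obstruction).** Take $F=k(x)(u^2/2,u^3/3)$ and $I=(1,2)$, with $k=1$ outside $K$. Fix $T>2\operatorname{diam}K+2$. For $k\equiv1$, conditions (H1)–(H4) hold with $t_*=T/2$. They persist when $\|k-1\|_{C^2}$ is small, because the characteristic flow then changes little in $C^1$. By Theorem 2.4(ii), observations outside $K$ determine $k$ among all positive coefficients that equal $1$ outside $K$ and satisfy (H1).

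For $k\equiv1$ the mechanism is explicit. Take $\xi=(1,0)$. Then (4.7) is exact, with $p'=0$ and $q=(0,\frac13)$, and $s'=s/3$. By the computation leading to (4.16), the third shock moves the partner of the leaf $\ell$ by exactly $\frac23\varepsilon^2s$ in the direction $x_2$. In the opposite order of collisions, it does not move it at all.

## 6. Conclusions

Under (H1)–(H3), the time-$T$ solution map of a scalar conservation law determines its flux exactly up to equivalence. When (H3) holds uniformly, the determination is Hölder stable. The argument is local along characteristics, and this is why it reaches into an unobservable region.

Several questions remain. Example 3.3 shows that some condition like (H2) is needed, but we do not claim that (H2) is the weakest one. We have not optimized the exponent in Theorem 2.3, and the proof uses infinitely many experiments. Discontinuous coefficients and systems are not covered.

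## Appendix

We state the standard facts used above.

**Theorem A.1** (Kružkov [14]). *For $F\in C_b^\infty$ and bounded data, (1.1) has a unique bounded entropy solution, continuous in time with values in $L^1_{\rm loc}$. The solution map preserves order and is an $L^1$ contraction. Any two bounded entropy solutions in an open set satisfy*
$$\partial_t|u-v|+\operatorname{div}\big(|u-v|\,F[u,v]\big)\le0.\tag{A.1}$$

**Theorem A.2** (Vol'pert [20]; see also [4]). *Data in $BV_{\rm loc}$ give solutions in $BV_{\rm loc}(\Pi)$, up to the boundary. A bounded $BV_{\rm loc}$ weak solution is an entropy solution if and only if, at almost every jump point,*
$$\nu\cdot\big(u_--\kappa,\ F(z,u_-)-F(z,\kappa)\big)\ge0\qquad(u_+<\kappa<u_-).$$
*Here $u_->u_+$ are the traces, and the normal $\nu$ points towards $u_+$.*

**Theorem A.3** (DiPerna [5]; Eymard, Gallouët and Herbin [9]). *Let $p(t)$ be smooth and $w_0$ bounded. Suppose that a Young measure supported in a bounded interval satisfies the averaged Kružkov inequalities for $\partial_tw+\operatorname{div}(pw^2)=0$, with $w_0$ included in the weak formulation. Then it is the Dirac mass at the entropy solution.*

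**Lemma A.4.** *There is a constant $L$ with the following property. Let $u,v$ lie between $U(\cdot,\lambda-\rho)$ and $U(\cdot,\lambda+\rho)$, and be entropy solutions in the cone*
$$|Y(z,\lambda)-y|<R-L\rho t.$$
*If their initial traces agree on $B(y,R)$, then $u=v$ in the cone.*

*Proof.* Since $\partial_tY+F_u(z,U)\cdot\nabla Y=0$, we have $|\partial_tY+F[u,v]\cdot\nabla Y|\le L\rho$. Test (A.1) with $\chi(|Y-y|+L\rho t)$, where $\chi\ge0$ is nonincreasing and supported in $(-\infty,R)$. $\diamondsuit$

## References

1. M. Ben-Artzi and P. G. LeFloch, Well-posedness theory for geometry-compatible hyperbolic conservation laws on manifolds, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 24 (2007).
2. Ph. Bénilan and M. G. Crandall, Regularizing effects of homogeneous evolution equations, in *Contributions to Analysis and Geometry*, Johns Hopkins Univ. Press, 1981.
3. C. Castro and E. Zuazua, Flux identification for 1-d scalar conservation laws in the presence of shocks, *Math. Comp.* 80 (2011).
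4. C. M. Dafermos, *Hyperbolic Conservation Laws in Continuum Physics*, 4th ed., Springer, 2016.
5. R. J. DiPerna, Measure-valued solutions to conservation laws, *Arch. Rational Mech. Anal.* 88 (1985).
6. R. J. DiPerna and A. Majda, The validity of nonlinear geometric optics for weak solutions of conservation laws, *Comm. Math. Phys.* 98 (1985).
7. C. Duan, Y. Jiang, H. Liu and W. Peng, A wave front tracking scheme for flux reconstruction in $2\times2$ hyperbolic conservation laws, arXiv:2511.15261.
8. C. Duan, H. Liu, Q. Meng and L. Wang, Determining nonlinear balance laws in product-type domains by a single local passive boundary observation, arXiv:2510.10571.
9. R. Eymard, T. Gallouët and R. Herbin, Existence and uniqueness of the entropy solution to a nonlinear hyperbolic equation, *Chinese Ann. Math. Ser. B* 16 (1995).
10. H. Hoel, K. H. Karlsen, N. H. Risebro and E. B. Storrøsten, Path-dependent convex conservation laws, *J. Differential Equations* 265 (2018).
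11. H. Holden, F. S. Priuli and N. H. Risebro, On an inverse problem for scalar conservation laws, *Inverse Problems* 30 (2014); arXiv:1309.6945.
12. F. James and M. Sepúlveda, Convergence results for the flux identification in a scalar conservation law, *SIAM J. Control Optim.* 37 (1999).
13. H. Kang and K. Tanuma, Inverse problems for scalar conservation laws, *Inverse Problems* 21 (2005).
14. S. N. Kružkov, First order quasilinear equations in several independent variables, *Math. USSR-Sb.* 10 (1970).
15. Y. Kurylev, M. Lassas and G. Uhlmann, Rigidity of broken geodesic flow and inverse problems, *Amer. J. Math.* 132 (2010).
16. Y. Kurylev, M. Lassas and G. Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, *Invent. Math.* 212 (2018).
17. P. D. Lax, Hyperbolic systems of conservation laws II, *Comm. Pure Appl. Math.* 10 (1957).
18. K. Ren, An excursion into inverse problems for nonlinear PDEs, arXiv:2612.44036.
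19. G. Uhlmann, Y. Yi and J. Zhai, An inverse problem for compressible Euler's equations, arXiv:2604.14636.
20. A. I. Vol'pert, The spaces BV and quasilinear equations, *Math. USSR-Sb.* 2 (1967).
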